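# The standard and Drinfeld coactions of affine ıquantum groups are conjugate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu and Pan computed the imaginary currents of an affine ıquantum group inside the quantum affine algebra modulo higher terms, and separately constructed a Drinfeld-type coaction. We show that one explicit element conjugates the standard coaction into the Drinfeld coaction. Their congruences thereby become identities, for all currents and also in twisted types. The element comes from a Gauss decomposition of the universal K-matrix, which we establish. On finite-dimensional modules the outer Gauss factors are rational, and in untwisted types the K-matrix is meromorphic when $|q|\ne1$.

## 1. Introduction

Let $U$ be the Drinfeld double quantum group of an affine Cartan matrix with nodes $I=\{0\}\sqcup I_0$, and let $\tau$ be a diagram involution fixing $0$. Let $A$ be the universal quasi-split ıquantum group. The coproduct of $U$ restricts to the *standard coaction* $\rho:A\to A\otimes U$. The problem is to express the currents $B_i(u),\Theta_i(u)$ of $A$, and their images under $\rho$, through the currents $E_i(u),F_i(u),\psi_i^\pm(u)$ of $U$.

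### Previous results

* Lu and Pan [LP, Theorem B] determine $\Theta_i(u)$ and its coproduct modulo terms of positive Drinfeld degree, in all untwisted types. This extends work of Przeździecki and Li–Przeździecki [P, LiP].
* They also construct a topological *Drinfeld coaction* and a second embedding of $A$, into a completion of $U$ [LP, Theorem D, Proposition 4.15]. Only the congruence above links these to $\rho$.
* For the $q$-Onsager algebra, Baseilhac and Gainutdinov [BG] compute $\rho$ on the currents and factorize the K-operator evaluated on the two-dimensional module. They ask for a root-vector formula for a universal K-matrix.
* Appel, Li, Przeździecki and Vlaar [ALPV] construct meromorphic abelian K-matrices for the Drinfeld coaction. In §§1.3–1.4 they state as expectations that the full K-matrix has a Gauss decomposition, that its outer factors are rational and related by unitarity, and that one of them twists $\rho$ into a Drinfeld coaction. They note that meromorphy of the K-matrix on arbitrary finite-dimensional modules is open even for $\mathfrak{sl}_2$.
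* In finite type, quasi K-matrices factorize by [DK, WZ].

### New results

The notation is defined in §§2–5. Briefly, $A$ is a copy $x\mapsto[x]$ of the Borel algebra with a new product. The element $\mathcal X$ is the tensor quasi K-matrix, and $\mathsf w$ is an explicit automorphism of $A\otimes U$. The elements $\mathcal C\in A$ and $C,C'\in U$ are central, and each acts in its own tensor factor.

**Theorem 1.** *Let $U$ be of any affine type, untwisted or twisted, with $\tau0=0$.*

*(a) We have $\mathcal X=\mathcal X_<\mathcal X_0\mathcal X_>$, with factors defined by (4.1), and*
$$\mathcal X_0=\exp\Big(-\sum_{i,m}\big(P_{i,m}\otimes1+\tfrac12\,\mathcal C^m\otimes p^+_{\tau i,m}\big)\big(1\otimes p^{*+}_{i,m}\big)\Big).\tag{1.1}$$

*(b) The element $J=\mathsf w(\mathcal X_<)$ commutes with every $\rho[h_\nu]$, and*
$$J^{-1}\rho(\Theta_i(u))J=\Theta_i(uC')\otimes\psi^+_{\tau i}(u\mathcal CC')\,\psi_i^-(u),\tag{1.2}$$
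$$\begin{aligned}J^{-1}\rho(B_i(u))J={}&1\otimes F_i(u)+B_i(uC')\otimes K_i'\psi_i^-(u)\\&+[h_i]\,\Theta_i(uC')\otimes E_{\tau i}(u\mathcal CC')K_i'\psi_i^-(u).\end{aligned}\tag{1.3}$$

*(c) We have $(\rho\otimes1)(J)\,J_{12}=(1\otimes\Delta)(J)\,\mathsf J_{23}$, where $\mathsf J$ is the corresponding factor of the inverse R-matrix.*

The right sides of (1.2) and (1.3) are the Drinfeld coaction of [LP, Proposition 4.15]. The element $\mathsf J$ is the known twist from $\Delta$ to Drinfeld's coproduct [KT, EKP, Da3]. So (b) and (c) say that the two coactions are twist equivalent.

**Corollary 2.** *In untwisted type, let $\iota:A\to U$ be the embedding $B_i\mapsto F_i+\varsigma_iE_{\tau i}K_i'$, with $\varsigma_i=\varsigma_{\tau i}$. Put $\chi=\varepsilon\iota$, $\zeta=\chi(\mathcal C)$, $J_\chi=(\chi\otimes1)J$ and*
$$\gamma_i(u)=\frac{1-\zeta u^2}{1-q^{-(\alpha_i,\alpha_{\tau i})}\zeta u^2}.$$
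*Then*
$$\begin{aligned}J_\chi^{-1}\iota(\Theta_i(u))J_\chi&=\gamma_i(uC')\,\psi^+_{\tau i}(\zeta uC')\psi_i^-(u),\\ J_\chi^{-1}\iota(B_i(u))J_\chi&=F_i(u)+\varsigma_i\gamma_i(uC')\,E_{\tau i}(\zeta uC')K_i'\psi_i^-(u).\end{aligned}$$

Theorem B of [LP] is the leading term of (1.2) and of the first formula here; note that $\iota(\mathcal C)=\zeta CC'$. When $\zeta=1$ and $\varsigma_i=1$ for $i\in I_0$, the right sides define the embedding of [LP, Theorem D]. That embedding is therefore conjugate to $\iota$.

**Theorem 3.** *Let $V$ be a finite-dimensional $U$-module of type 1. Let $M$ be a finite-dimensional $A$-module on which $\mathcal C$ acts by a scalar. Let $z$ be the spectral parameter on $M\otimes V$.*

*(a) The series $\mathcal X_<(z)$, $\mathcal X_>(z)$ and $J(z)$ are rational, and $J(z)=\mathcal X_>(z)^{-1}$ as rational functions.*

*(b) If the type is untwisted and $|q|\neq1$, then $\mathcal X_0(z)$ and $\mathcal X(z)$ converge near $0$ and extend meromorphically to $\mathbb C$.*

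Theorems 1 and 3(a) prove the expectations of [ALPV] listed above, in the conventions of [LP]. For one-dimensional $M$, Theorem 3(b) answers their meromorphy question. In split types, §6 gives a closed root-vector formula for $\mathcal X$.

The factorization and the identity (c) hold for every quasi-split Kac–Moody pair (Theorem 4.2). We do not treat pairs that are not quasi-split, and we obtain no current formulas when $\tau0\ne0$.

**Sources of ideas.** Building a K-matrix from the quasi R-matrix through a star product is due to Kolb and Yakimov [KY]. Using a Gauss factor as a twist is due to Khoroshkin and Tolstoy [KT]. Lemma 4.1 is a slope decomposition of the kind used by Neguț [N]. In §7 we adapt R-matrix arguments from [GTL, GTLW] and use Almkvist's description of rational Witt vectors [Al].

## 2. Setting

We work over $\mathbb C$, with $q\in\mathbb C^\times$ not a root of unity. In §§2–4 the Cartan datum is an arbitrary symmetrizable one, with root lattice $Q$, and $\tau$ is any involution of it. Put $(\alpha_i,\alpha_i)=2d_i$, $q_i=q^{d_i}$ and $c_i=(q_i-q_i^{-1})^{-1}$. We write $\Delta x=x_1\otimes x_2$, omitting the summation sign.

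**The Borel algebra.** Let $\mathbf f=\bigoplus_{\mu\in Q_+}\mathbf f_\mu$ be Lusztig's algebra with generators $\theta_i$ [Lu]. Let $H=\bigoplus_{\nu\in Q}\mathbf fh_\nu$ be the Hopf algebra with
$$h_\nu\theta_i=q^{(\nu,\alpha_i)}\theta_ih_\nu,\qquad\Delta\theta_i=\theta_i\otimes1+h_i\otimes\theta_i,\qquad\Delta h_\nu=h_\nu\otimes h_\nu,$$
where $h_i=h_{\alpha_i}$. Elements of $\mathbf f_\mu h_\nu$ have *weight* $\mu$. There is a symmetric Hopf pairing $\varphi$, nondegenerate on each $\mathbf f_\mu$, with
$$\varphi(\theta_i,\theta_j)=\delta_{ij}c_i,\qquad\varphi(xh_\mu,yh_\nu)=q^{(\mu,\nu)}\varphi(x,y)\quad(x,y\in\mathbf f).$$
Different weights are orthogonal. For $b\in H$ put $R_bx=\varphi(x_2,b)x_1$ and $L_bx=\varphi(x_1,b)x_2$.

**The double.** The algebra $U=H^+\otimes H^-$ contains two copies $x\mapsto x^\pm$ of $H$, subject to
$$\varphi(x_1,y_2)\,y_1^-x_2^+=\varphi(x_2,y_1)\,x_1^+y_2^-.\tag{2.1}$$
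Its coproduct is $\Delta x^+=x_1^+\otimes x_2^+$, $\Delta x^-=x_2^-\otimes x_1^-$. Put $E_i=\theta_i^+$, $F_i=\theta_i^-$, $K_\nu=h_\nu^+$ and $K'_\nu=h_\nu^-$. Grade $U=\bigoplus_\gamma U_\gamma$ by giving $E_i$ weight $\alpha_i$ and $F_i$ weight $-\alpha_i$. The automorphism $\omega$ exchanges $x^+$ and $x^-$.

**The ıquantum group.** Let $A=\{[x]:x\in H\}$ with the product
$$[a][b]=\varphi(a_1,\tau b_2)\,[a_2b_1].\tag{2.2}$$
It is generated by the $B_i=[\theta_i]$ and the $[h_\nu]$. By [CLPRW, Theorem 4.4] (see [LP, §3.2]), it is the universal ıquantum group, embedded in $U$ by $B_i\mapsto F_i+\varsigma_iE_{\tau i}K_i'$ and $[h_i]\mapsto\varsigma_iK_{\tau i}K_i'$. The standard coaction is
$$\rho[a]=[a_2]\otimes\tau(a_3)^+a_1^-.\tag{2.3}$$
To see this, note that by (2.1) the formula is multiplicative:
$$\begin{aligned}\rho[a]\,\rho[b]&=\varphi(a_2,\tau b_3)[a_3b_2]\otimes\tau(a_4)^+a_1^-\tau(b_4)^+b_1^-\\&=\varphi(a_1,\tau b_4)[a_3b_2]\otimes\tau(a_4b_3)^+(a_2b_1)^-=\rho([a][b]).\end{aligned}$$
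It also has the correct values on generators:
$$\rho(B_i)=1\otimes F_i+B_i\otimes K_i'+[h_i]\otimes E_{\tau i}K_i',\qquad\rho[h_\nu]=[h_\nu]\otimes K_{\tau\nu}K'_\nu.$$

**The automorphism $\mathsf w$.** For $a$ of weight $\mu$ and $v\in U_\gamma$, define
$$\kappa([a]\otimes1)=[a]\otimes K'_{\mu-\tau\mu},\qquad\kappa(1\otimes v)=[h_{\tau\gamma}]\otimes vK'_{\tau\gamma}.$$
The product (2.2) changes the total weight only by elements of $(1+\tau)Q$. Moreover,
$$[h_\nu][h_\lambda]=q^{(\nu,\tau\lambda)}[h_{\nu+\lambda}],\qquad[h_\nu][a]=q^{(\nu-\tau\nu,\mu)}[a][h_\nu],\qquad K'_\nu v=q^{-(\nu,\gamma)}vK'_\nu.\tag{2.4}$$
Hence both assignments are multiplicative and their images commute. They define an automorphism $\kappa$ of $A\otimes U$. Put
$$\mathsf w=\kappa\circ(1\otimes\omega\tau).$$

We use two completions of $A\otimes U$. They consist of sums $\sum Z_\gamma$ with $Z_\gamma\in A\otimes U_\gamma$, supported in finitely many cones $\gamma_0+Q_+$, respectively $\gamma_0-Q_+$. Since $\mathsf w$ sends weight $\gamma$ to $-\tau\gamma$, it exchanges them.

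## 3. The tensor quasi K-matrix

Let $\Omega=\sum e\otimes e^*\in\prod_\mu\mathbf f_\mu\otimes\mathbf f_\mu$, where $e,e^*$ run over dual bases. It is fixed by the flip and by $\tau\otimes\tau$. Its inverse is
$$\Omega^{-1}=\sum_\mu\sum_{e\in\mathbf f_\mu}e\otimes h_\mu S(e^*).$$
Indeed, multiply this sum on the left by $\Omega$ and pair the first leg with $x\in\mathbf f$. The result is $x_1S(x_2)=\varepsilon(x)$.

The map $\Phi(x\otimes y)=xh_{-\mu}\otimes h_{-\mu}y$, for $x,y\in\mathbf f_\mu$, is multiplicative and commutes with the flip. Put
$$\Xi=\Phi(\Omega^{-1})=\sum eh_{-\mu}\otimes S(e^*).$$
This element is flip-invariant, and its legs lie in $\tilde{\mathbf f}=\bigoplus_\mu\mathbf f_\mu h_{-\mu}$. Write $\Xi^-$ for its image under $x\otimes y\mapsto x\otimes y^-$. Define a linear map $\pi:H\otimes U\to A\otimes U$ by $\pi(x\otimes v)=[\tau x]\otimes v$. Set
$$\mathcal X=([\,\cdot\,]\otimes{}^+)(\Omega^{-1}),\qquad\mathcal K=\mathsf w(\mathcal X).$$
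For $x,y\in\mathbf f_\mu$ the definition of $\mathsf w$ gives $\mathsf w([x]\otimes y^+)=[xh_{-\mu}]\otimes\tau(h_{-\mu}y)^-$. Therefore $\mathcal K=\pi(\Xi^-)$.

The next statement is a version of a theorem of [KY]. We prove it in our conventions.

**Proposition 3.1.** *For all $a\in A$ we have $\rho(a)\mathcal K=\mathcal K\,\mathsf w\rho(a)$. Equivalently, $\mathsf w^{-1}\rho(a)\,\mathcal X=\mathcal X\rho(a)$.*

*Proof.* The element $\rho[h_\nu]$ is fixed by $\mathsf w$ and commutes with $\mathcal K$ by (2.4). It remains to treat $a=B_i$. Put $j=\tau i$.

On $\mathbf f$, the operators $x\mapsto(R_{\theta_k}x)h_k^{-1}$ and $L_{\theta_k}$ are adjoint to right and left multiplication by $\theta_k$. Since $S\theta_k=-h_k^{-1}\theta_k$, we get
$$\begin{aligned}(R_{\theta_k}\otimes1)\Xi&=-(1\otimes h_k^{-1}\theta_k)\,\Xi,\\(L_{\theta_k}\otimes1)\Xi&=-\Xi\,(h_k^{-1}\otimes h_k^{-1}\theta_k),\\(R_{h_k}\otimes1)\Xi&=(1\otimes h_k^{-1})\,\Xi\,(1\otimes h_k).\end{aligned}\tag{3.1}$$
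Relation (2.1) gives $E_jy^-=(R_{h_j}y)^-E_j+(R_{\theta_j}y)^--K_j(L_{\theta_j}y)^-$. Apply this to the second leg of $\Xi^-$ and use the flips of (3.1). Since $h_j\otimes K_j$ commutes with $\Xi^-$, we obtain
$$(\theta_j\otimes1+h_j\otimes E_j)\,\Xi^-=\Xi^-(h_j\otimes E_j+\theta_j\otimes K_jK_j'^{-1}).\tag{3.2}$$

By (2.2), $B_i[\tau x]=[\tau(R_{\theta_i}x+\theta_jR_{h_i}x)]$ and $[h_i][\tau x]=[\tau(h_jR_{h_i}x)]$. By (3.1), the $R_{\theta_i}$-term cancels $(1\otimes F_i)\mathcal K$, leaving
$$\rho(B_i)\mathcal K=\pi\big((\theta_j\otimes1+h_j\otimes E_j)\Xi^-\big)(1\otimes K_i').\tag{3.3}$$

For $x\in\tilde{\mathbf f}$ we also have $[\tau x][h_\nu]=[\tau(xh_{\tau\nu})]$ and $[\tau x]B_i=[\tau(x\theta_j+(L_{\theta_i}x)h_j)]$. By (3.1),
$$\pi\big(\Xi^-(\theta_j\otimes1)\big)=\mathcal K\big(B_i\otimes1+[h_ih_j^{-1}]\otimes K_i'^{-1}F_i\big).$$
Substituting (3.2) into (3.3) now gives
$$\rho(B_i)\mathcal K=\mathcal K\big([h_i]\otimes E_jK_i'+B_i\otimes K_jK_j'^{-1}K_i'+q_i^{-2}[h_ih_j^{-1}]\otimes F_iK_jK_j'^{-1}\big).$$
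The bracket is $\kappa(1\otimes E_j+B_i\otimes K_j+[h_i]\otimes F_iK_j)=\mathsf w\rho(B_i)$. ∎

Directly from the definition of $\mathsf w$,
$$\mathsf w^{-1}\rho(B_i)=1\otimes F_i+B_i\otimes K_i+[h_{\tau i}]\otimes K_iE_{\tau i}.$$
Let $\chi$ be any character of $A$, and put $\varsigma_i=\chi[h_i]$ and $s_i=\chi(B_i)$. Then $\Upsilon=(\chi\otimes1)(\mathcal X)^{-1}\in\prod_\mu\mathbf f_\mu^+$ has constant term $1$ and satisfies
$$(F_i+\varsigma_iE_{\tau i}K_i'+s_iK_i')\,\Upsilon=\Upsilon\,(F_i+\varsigma_{\tau i}K_iE_{\tau i}+s_iK_i).$$
This property characterizes the usual quasi K-matrix [AV, WZ]. The K-matrix is $\Upsilon^{\pm1}$, according to convention, times an operator that is scalar on each weight space.

## 4. Gauss decomposition in Kac–Moody type

Fix an additive $\tau$-invariant map $\ell:Q\to\mathbb R$. An element of $H$ of weight $\mu$ has *degree* $\ell(\mu)$. An element of $A\otimes U_\gamma$ has degree $\ell(\gamma)$. We write $Z_{\langle n\rangle}$ for the degree $n$ part of $Z$. Note that $\mathsf w$ negates degrees.

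For $x\in\mathbf f$, let $\Delta_{\nu,\nu'}x\in\mathbf f_\nu\otimes\mathbf f_{\nu'}$ be the corresponding component of $\Delta x$, with the factor $h_{\nu'}$ removed. Define:

* $x\in\mathbf f_>$ (resp. $\mathbf f_\ge$) if $\Delta_{\nu,\nu'}x\ne0$ and $\nu'\ne0$ imply $\ell(\nu')>0$ (resp. $\ge0$);
* $x\in\mathbf f_<$ (resp. $\mathbf f_\le$) if $\Delta_{\nu,\nu'}x\ne0$ and $\nu\ne0$ imply $\ell(\nu)<0$ (resp. $\le0$).

Let $\mathbf f_0=\mathbf f_\ge\cap\mathbf f_\le$; from now on the subscript $0$ has this meaning. It is the degree zero part of both $\mathbf f_\ge$ and $\mathbf f_\le$.

All five spaces are graded $\tau$-stable subalgebras. Put $\tilde{\mathbf f}_*=\bigoplus_\mu\mathbf f_{*,\mu}h_{-\mu}$. Coassociativity gives $\Delta\mathbf f_*\subset H\otimes\mathbf f_*$ for $*\in\{>,\ge\}$, and $\Delta\tilde{\mathbf f}_*\subset\tilde{\mathbf f}_*\otimes H$ for $*\in\{<,\le\}$.

**Lemma 4.1.** *Multiplication gives isometric bijections $\mathbf f_>\otimes\mathbf f_\le\to\mathbf f$ and $\mathbf f_\ge\otimes\mathbf f_<\to\mathbf f$. The form is nondegenerate on each $\mathbf f_*$. The canonical elements $\Omega_*$ satisfy $\Omega_\ge=\Omega_>\Omega_0$, $\Omega_\le=\Omega_0\Omega_<$ and $\Omega=\Omega_>\Omega_0\Omega_<$.*

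*Proof.* For $a,a'\in\mathbf f_>$ and $b,b'\in\mathbf f_\le$,
$$\varphi(ab,a'b')=\varphi(a_1,a_1')\varphi(b_1,a_2')\varphi(a_2,b_1')\varphi(b_2,b_2').$$
By degree, the two middle factors vanish unless their arguments have weight zero. So the sum is $\varphi(a,a')\varphi(b,b')$.

We prove bijectivity and nondegeneracy in weight $\mu\ne0$ by induction on height. Let $W\subset\mathbf f_\mu$ be the sum of the products $\mathbf f_{>,\nu}\mathbf f_{\le,\nu'}$ with $\nu,\nu'\ne0$. By induction and the isometry, $W$ is nondegenerate and $\mathbf f_{>,\mu}\oplus\mathbf f_{\le,\mu}\subset W^\perp$.

Let $0\ne x\in W^\perp$. Among the nonzero $\Delta_{\nu,\nu'}x$, choose one with $\ell(\nu)$ maximal and, subject to that, with $\nu$ of minimal height. By coassociativity this component lies in $\mathbf f_>\otimes\mathbf f_\le$, because a forbidden splitting of either leg would give a better choice of $\nu$. If $\nu,\nu'\neq0$, then $x$ pairs nontrivially with $W$, which is impossible. So $x$ lies in $\mathbf f_>$ or in $\mathbf f_\le$. Thus $W^\perp=\mathbf f_{>,\mu}\oplus\mathbf f_{\le,\mu}$, which completes the induction.

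The second bijection is proved in the same way, choosing $\nu$ of maximal height.

It follows that $\Omega=\Omega_>\Omega_\le=\Omega_\ge\Omega_<$. The element $\Omega_>^{-1}\Omega_\ge=\Omega_\le\Omega_<^{-1}$ has legs in $\mathbf f_0$. It therefore equals the degree zero part of $\Omega_\ge$, which is $\Omega_0$. ∎

Define
$$\mathcal X_*=([\,\cdot\,]\otimes{}^+)(\Omega_*^{-1}),\qquad\Xi_*=\Phi(\Omega_*^{-1}),\qquad\mathcal K_*=\mathsf w(\mathcal X_*)=\pi(\Xi_*^-).\tag{4.1}$$
Put $J=\mathcal K_<$, $\ \mathsf J=({}^+\otimes{}^-)(\Xi_<)$ and $\rho_J(a)=J^{-1}\rho(a)J$.

**Theorem 4.2.**

*(a) $\mathcal X=\mathcal X_<\mathcal X_0\mathcal X_>$.*

*(b) Suppose $\rho(a)$ has only degrees $\ge-n$. Then $\rho_J(a)$ has only degrees in $[-n,n]$, and*
$$\rho_J(a)_{\langle-n\rangle}=\rho(a)_{\langle-n\rangle},\qquad\rho_J(a)_{\langle n\rangle}=\mathsf w\big(\mathcal X_0\,\rho(a)_{\langle-n\rangle}\,\mathcal X_0^{-1}\big).$$
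*In particular, $\rho_J[x]=\rho[x]_{\langle0\rangle}$ for $x\in\mathbf f_0h_\nu$.*

*(c) $(\rho\otimes1)(J)\,J_{12}=(1\otimes\Delta)(J)\,\mathsf J_{23}$.*

*Proof.* (a) Suppose $a\in\mathbf f_<$ and $b\in\mathbf f_\ge$, or $a\in\mathbf f_\le$ and $b\in\mathbf f_>$. In (2.2) only terms with $a_1,b_2$ of weight zero survive, so $[a][b]=[ab]$. Apply this to $\Omega^{-1}=\Omega_<^{-1}\Omega_0^{-1}\Omega_>^{-1}$.

(b) By (a) and Proposition 3.1,
$$J^{-1}\rho(a)J=\mathcal K_0\mathcal K_>\,\mathsf w\rho(a)\,\mathcal K_>^{-1}\mathcal K_0^{-1}.\tag{4.2}$$
Here $J-1$ has positive degrees, $\mathcal K_0$ has degree zero, and $\mathcal K_>-1$ has negative degrees. So the left side has degrees $\ge-n$ and the right side has degrees $\le n$, with the stated extreme parts. For $x\in\mathbf f_0h_\nu$, a term of (2.3) has degree $\deg x_3-\deg x_1\ge0$, so we may take $n=0$.

(c) All sums below are finite once the weights of the last two legs are fixed. We first show that
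$$(R_{b_2}\otimes b_1)\,\Xi_<=\varepsilon(b)\,\Xi_<=(b_1\otimes R_{b_2})\,\Xi_<\qquad(b\in\tilde{\mathbf f}_<),\tag{4.3}$$
where $b_1$ acts by left multiplication.

The operators $R_{b_2}\otimes b_1$ define a left action of $H$. By (3.1), each $\theta_k$ kills $\Xi$. So every $b\in\tilde{\mathbf f}$ acts on $\Xi$ by $\varepsilon(b)$.

Next, $\Xi=\Xi_<\Xi_\ge$, and each leg of $\Xi$ runs over a basis of $\tilde{\mathbf f}$. Hence multiplication $\tilde{\mathbf f}_<\otimes\tilde{\mathbf f}_\ge\to\tilde{\mathbf f}$ is onto, and it is bijective by dimension. The resulting projection $\mathrm{id}\otimes\varepsilon:\tilde{\mathbf f}\to\tilde{\mathbf f}_<$ is left $\tilde{\mathbf f}_<$-linear. Applied to the second leg, it sends $\Xi$ to $\Xi_<$. Since $b_1\in\tilde{\mathbf f}_<$, the first equality in (4.3) follows. The second is its flip.

Define operators on $H\otimes H$ by
$$\sigma(x\otimes y)=\varphi(x_1,y_2)\,x_2\otimes y_1,\qquad\sigma'(x\otimes y)=\varphi(x_2,y_1)\,x_1\otimes y_2.$$
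They commute, and $\sigma$ is invertible because it is triangular with nonzero diagonal entries. Define $N:H\otimes H\to U$ by $N\sigma(x\otimes y)=x^+y^-$. Then (2.1) gives $N\sigma'(x\otimes y)=y^-x^+$.

Write two copies of $\Xi_<$ as $\xi\otimes\xi'$ and $\eta\otimes\eta'$. By (4.3),
$$\begin{aligned}\xi_1\eta\otimes\xi_2^+\eta'^-\otimes\xi'^-&=\xi_1\eta\otimes N(\xi_3\otimes R_{\xi_2}\eta')\otimes\xi'^-=\eta\otimes N(\xi\otimes\eta')\otimes\xi'^-,\\ \eta\otimes\eta_2'^-\xi^+\otimes(\eta_1'\xi')^-&=\eta\otimes N(R_{\eta_2'}\xi\otimes\eta_3')\otimes(\eta_1'\xi')^-=\eta\otimes N(\xi\otimes\eta')\otimes\xi'^-.\end{aligned}$$
So the two left sides are equal. The map $\pi\otimes1$ sends the second to $(1\otimes\Delta)(J)\mathsf J_{23}$. It sends the first to $(\rho\otimes1)(J)J_{12}$, because (2.2), (2.3) and (4.3) give
$$\begin{aligned}(\rho\otimes1)(J)J_{12}&=[\tau(\xi_3R_{\tau\xi_2}\eta)]\otimes\xi_4^+(\tau(\xi_1)\eta')^-\otimes\xi'^-\\&=[\tau(\xi_1\eta)]\otimes\xi_2^+\eta'^-\otimes\xi'^-.\qquad∎\end{aligned}$$

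## 5. Affine type

Now let the type be affine, with $\tau0=0$. Number the nodes as in [Da2], so that $\alpha_0$ has coefficient $1$ in the null root $\delta$. Take $\ell(\delta)=0$ and $\ell(\alpha_i)=1$ for $i\in I_0$. Put $C=K_\delta$ and $C'=K'_\delta$. For $i\in I_0$, let $\tilde d_i\ge1$ be minimal such that $\alpha_i+\tilde d_i\delta$ is a root. In untwisted types $\tilde d_i=1$.

### 5.1. Quoted facts

We use the following results of Beck [Be] and Damiani [Da1, Da2, Da3]. There are Drinfeld generators
$$E_{i,r}\in U_{r\delta+\alpha_i},\qquad F_{i,r}=\omega E_{i,r},\qquad\psi_{i,m}\in\mathbf f_{m\delta}\qquad(i\in I_0).$$
They are zero unless $\tilde d_i$ divides the second index. We have $E_{i,0}=E_i$, $\psi_{i,0}=1$, and $\psi_{i,m}=0$ for $m<0$. Define $p_{i,m}$ by $\sum_m\psi_{i,m}u^m=\exp\sum_{m\ge1}p_{i,m}u^m$.

**(A1)** For $r\ge0$, $E_{i,r}=x_{i,r}^+$ with $x_{i,r}\in\mathbf f_>$. For $r<0$, $F_{i,r}=y_{i,r}^+$ with $y_{i,r}\in\tilde{\mathbf f}_<$. (This is the standard triangularity of the coproduct on real root vectors.) There is a sign $\epsilon$ with $\tau E_{i,r}=\epsilon^rE_{\tau i,r}$ and $\tau\psi_{i,m}=\epsilon^m\psi_{\tau i,m}$.

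**(A2)** For $\tilde d_i\mid r$ and $\tilde d_j\mid s$,
$$[E_{i,r},F_{j,s}]=\delta_{ij}c_i\big(K_i'C'^r\psi^-_{i,s-r}-K_iC^s\psi^+_{i,r-s}\big).$$
Also, $[p^+_{j,m},F_{i,r}]$ is $C^mF_{i,r-m}$ times a scalar independent of $r$.

**(A3)** The nonzero $\psi_{i,m}$ with $m\ge1$ commute and are algebraically independent. The character of $\mathbf f$ is $\prod_{\beta>0}(1-e^\beta)^{-\operatorname{mult}\beta}$, where $\operatorname{mult}(m\delta)=\#\{i\in I_0:\tilde d_i\mid m\}$.

*Conventions.* The references work in the quotient $K'_\nu=K_\nu^{-1}$, with generators $e_i=q_i^{1/2}E_i$ and $f_i=-q_i^{-1/2}F_i$. After this rescaling their braid operators commute with $\omega$, and they lift to $U$ as in [LP, §2.2]. The relations lift too. They are homogeneous for the grading $E_i,F_i\mapsto\alpha_i$, $K_i,K_i'\mapsto2\alpha_i$, and the quotient map is injective on each homogeneous piece.

The facts are proved for generic $q$. They specialize as usual, since the denominators and the Gram determinants of the PBW basis vanish only at roots of unity. For the setting of [LP] one may simply take $q$ transcendental.

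Define
$$B_{i,r}=\begin{cases}[x_{i,r}],&r\ge0,\\ [\tau y_{i,r}],&r<0,\end{cases}\qquad\Theta_{i,m}=[\psi_{i,m}],\qquad P_{i,m}=[p_{i,m}],\qquad\mathcal C=\epsilon[h_\delta].$$
In untwisted types, $B_{i,r}$ and $\Theta_{i,m}$ are the Drinfeld generators of $A$, by [LP, Theorem A]. Every current is written $Z_i(u)=\sum_rZ_{i,r}u^r$. Thus our $F_i(u)$ and $\psi_i^-(u)$ are $X_i^-(u^{-1})$ and $\psi_i^-(u^{-1})$ in [LP].

### 5.2. Leading terms of coproducts

By Lemma 4.1, the character of $\mathbf f$ is the product of those of $\mathbf f_>$, $\mathbf f_0$ and $\mathbf f_<$. Taking logarithms and using (A3) gives
$$\operatorname{ch}\mathbf f_>=\prod_{\beta>0,\ \ell(\beta)>0}(1-e^\beta)^{-\operatorname{mult}\beta},\tag{5.1}$$
and likewise for $\mathbf f_0$ and $\mathbf f_<$. This holds for every choice of $\ell$. For our $\ell$ it shows that the $x_{i,r}$ span the degree $1$ part of $\mathbf f_>$, and the $y_{i,r}$ span the degree $-1$ part of $\tilde{\mathbf f}_<$.

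**Lemma 5.1.** *For $\tilde d_i\mid r$ we have $\varphi(x_{i,r},x_{i,r})=c_i$ and $\varphi(y_{i,r},y_{i,r})=c_i$. Moreover,*
$$\begin{aligned}\Delta x_{i,r}&=x_{i,r}\otimes1+\sum_{0\le n\le r}\psi_{i,r-n}h_{n\delta+\alpha_i}\otimes x_{i,n}+(\text{first leg of degree}<0),\\ \Delta y_{i,r}&=1\otimes y_{i,r}+\sum_{r\le n<0}y_{i,n}\otimes\psi_{i,n-r}h_{r\delta+\alpha_i}+(\text{second leg of degree}>0),\\ \Delta\psi_{i,m}&=\sum_{0\le n\le m}\psi_{i,m-n}h_{n\delta}\otimes\psi_{i,n}+(\text{first leg of degree}<0).\end{aligned}$$

*Proof.* Take $x=x_{i,r}$ and $y=x_{j,n}$ in (2.1). Apart from $x\otimes1$, every term of $\Delta x$ has first leg of degree $\le0$ and second leg of degree $\ge1$. The same holds for $y$. So (2.1) reduces to
$$[x^+,y^-]=(R_xy)^--(R_yx)^+.$$
Comparison with (A2) gives $R_{x_{j,n}}x_{i,r}=\delta_{ij}c_i\,\psi_{i,r-n}h_{n\delta+\alpha_i}$. The case $n=r$ gives the norm. The first formula follows, since the $x_{j,n}$ span the possible second legs of degree $1$.

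For $x=y_{i,r}$ and $y=y_{j,n}$, the same argument gives $[y^-,x^+]=(L_xy)^--(L_yx)^+$. Hence $L_{y_{j,n}}y_{i,r}=\delta_{ij}c_i\,\psi_{i,n-r}h_{r\delta+\alpha_i}$. This gives the second norm and the second formula.

For the third formula, apply $1\otimes R_{\theta_i}$ to the first and use $\Delta R_b=(1\otimes R_b)\Delta$. ∎

### 5.3. The abelian factor

Lemma 5.1 shows that $\psi_{i,m}\in\mathbf f_0$. By (A3) and (5.1), $\mathbf f_0$ is the polynomial algebra on the nonzero $p_{i,m}$.

Let $\Delta_0$ be the part of $\Delta$ with both legs of degree zero. It is multiplicative on $\mathbf f_0$, so
$$\Delta_0p_{i,m}=p_{i,m}\otimes1+h_{m\delta}\otimes p_{i,m}.$$
Hence multiplication by $p_{i,m}$ on $\mathbf f_0$ is adjoint to the derivation $\partial_{i,m}$ defined by $\partial_{i,m}p_{j,n}=\varphi(p_{i,m},p_{j,n})$. Let $p^*_{i,m}$ be the basis dual to the nonzero $p_{i,m}$ within their span. Then
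$$\Omega_0=\exp\sum_{i,m}p_{i,m}\otimes p^*_{i,m}.$$

Only $\Delta_0$ contributes to (2.2) on $\mathbf f_0$. Thus $P_{i,m}[x]=[p_{i,m}x]+\mathcal C^m[\partial_{\tau i,m}x]$ for $x\in\mathbf f_0$. Since $\varphi(p_{\tau i,m},p_{j,m})$ is symmetric in $i,j$, the $P_{i,m}$ commute. For commuting variables $t_{i,m}$ we obtain Wick's formula
$$\Big[\exp\sum t_{i,m}p_{i,m}\Big]=\exp\Big(\sum t_{i,m}P_{i,m}-\tfrac12\sum\mathcal C^m\varphi(p_{\tau i,m},p_{j,m})\,t_{i,m}t_{j,m}\Big).$$
Indeed, both sides equal $1$ at $t=0$, and $\partial/\partial t_{i,m}$ multiplies each by $P_{i,m}-\mathcal C^m\sum_j\varphi(p_{\tau i,m},p_{j,m})t_{j,m}$.

Substituting $t_{i,m}=-1\otimes p^{*+}_{i,m}$ proves (1.1). Substituting $t_{j,m}=\delta_{ij}u^m$ gives
$$\Theta_i(u)=\exp\sum_m\Big(P_{i,m}u^m-\tfrac12\,\mathcal C^m\varphi(p_{\tau i,m},p_{i,m})u^{2m}\Big).\tag{5.2}$$

We also need the scalar in (A2). For $p$ in the span of the $p_{j,m}$,
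$$[p^+,F_i(u)]=-\varphi(p,p_{i,m})\,(uC)^mF_i(u).\tag{5.3}$$
If $\tilde d_i\nmid m$, both sides vanish. Otherwise apply (2.1) to $p$ and $x_{i,m}$. By degree and weight, the left side is $F_{i,m}p^+$ and the right side is $p^+F_{i,m}+\varphi(p,\psi_{i,m})C^mF_i$. Since $\varphi(p,\psi_{i,m})=\varphi(p,p_{i,m})$, this identifies the scalar.

### 5.4. Proof of Theorem 1

Parts (a) and (c) follow from Theorem 4.2 and §5.3. Theorem 4.2(b) shows that $J$ commutes with $\rho[h_\nu]$. It also shows that $\rho_J(\Theta_{i,m})$ is given by (2.3) with $\Delta_0$ in place of $\Delta$. Hence
$$\rho_J(\Theta_{i,m})=\sum_{a+b+c=m}\Theta_{i,b}\,\mathcal C^c\otimes\psi^+_{\tau i,c}\psi^-_{i,a}C'^{\,b+c},$$
which is (1.2).

To prove (1.3), fix $r$ divisible by $\tilde d_i$. A term of (2.3) has degree $\deg a_3-\deg a_1$.

* For $a=x_{i,r}$, we have $\deg a_1\le0$ except in the term $a\otimes1\otimes1$, and $\deg a_3\ge1$ unless $a_3=1$.
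* For $a=\tau y_{i,r}$, we have $\deg a_3\ge0$ except in the term $1\otimes1\otimes a$, and $\deg a_1\le-1$ unless $a_1=1$.

So $\rho(B_{i,r})$ has degrees $\ge-1$, and $\rho(B_{i,r})_{\langle-1\rangle}=1\otimes F_{i,r}$. By Lemma 5.1,
$$\rho(B_{i,r})_{\langle0\rangle}=\sum_{n\ge0}B_{i,n}\otimes K_i'C'^n\psi^-_{i,r-n}+\sum_{n<0}B_{i,n}\otimes K_iC^r\psi^+_{i,n-r}.\tag{5.4}$$
One of these two sums vanishes, according to the sign of $r$. By Theorem 4.2(b), $\rho_J(B_{i,r})$ has only the degrees $-1$, $0$ and $1$.

*Degree $-1$.* This part is $1\otimes F_{i,r}$, which gives the first term of (1.3).

*Degree $0$.* The norms in Lemma 5.1 give
$$J_{\langle1\rangle}=-\sum_{j\in I_0}\sum_{n<0}c_j^{-1}B_{j,n}\otimes E_{j,n}.$$
By (A2),
$$[1\otimes F_{i,r},J_{\langle1\rangle}]=\sum_{n<0}B_{i,n}\otimes\big(K_i'C'^n\psi^-_{i,r-n}-K_iC^r\psi^+_{i,n-r}\big).$$
Adding (5.4), we get $\rho_J(B_{i,r})_{\langle0\rangle}=\sum_{n\in\mathbb Z}B_{i,n}\otimes K_i'C'^n\psi^-_{i,r-n}$. This gives the second term of (1.3).

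*Degree $1$.* Write (1.1) as $\mathcal X_0=e^{-G}$. By (5.3), moving $F_i(u)$ to the left past $G$ replaces each $p^+$ by $p^+-\varphi(p,p_{i,m})(uC)^m$. This replaces $G$ by
$$G-\sum_m\Big(P_{i,m}(uC)^m+\mathcal C^mp^+_{\tau i,m}(uC)^m-\tfrac12\mathcal C^m\varphi(p_{\tau i,m},p_{i,m})(uC)^{2m}\Big).$$
By (5.2), therefore,
$$\mathcal X_0\,(1\otimes F_i(u))\,\mathcal X_0^{-1}=\Theta_i(uC)\otimes F_i(u)\,\psi^+_{\tau i}(u\mathcal CC).$$
Now apply $\mathsf w$. It fixes $\Theta_{i,m}\otimes1$ and $\mathcal C$, and sends $C$ to $C'$. Moreover,
$$\mathsf w(1\otimes F_{i,r})=\mathcal C^r[h_i]\otimes E_{\tau i,r}K_i'C'^r,\qquad\mathsf w(1\otimes\psi^+_{\tau i,m})=\mathcal C^{-m}\otimes\psi^-_{i,m}C'^{-m}.$$
The result is the third term of (1.3). ∎

### 5.5. Proof of Corollary 2

In untwisted type put $b_{ij}(t)=t^{(\alpha_i,\alpha_j)}-t^{-(\alpha_i,\alpha_j)}$. We use two relations of the Drinfeld presentation of $A$ [LP, Proposition 3.12]. With $j=\tau i$, $a=q^{(\alpha_i,\alpha_j)}$ and $s\ge1$, they read
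$$[\Theta_{i,1},B_{i,s}]=b_{ii}(q)B_{i,s+1}-b_{ji}(q)\,\mathcal CB_{i,s-1},\tag{5.5}$$
$$\begin{aligned}&B_{j,1}B_{i,s}-aB_{i,s}B_{j,1}-aB_{j,0}B_{i,s+1}+B_{i,s+1}B_{j,0}\\&\qquad=c_i\big([h_i](\mathcal C\Theta_{i,s-1}-a\Theta_{i,s+1})-\delta_{s,1}\,a\,\mathcal C[h_j]\big).\end{aligned}\tag{5.6}$$

The algebra $A$ is graded by $Q/(1+\tau)Q$. Since $\chi$ kills every $B_k$, it vanishes on the components of nonzero class. The classes of $\delta$ and of $r\delta\pm\alpha_i$ are nonzero. So $\chi(B_{i,r})=0$ and $\chi(\Theta_{i,1})=0$.

Relation (5.6) now gives $\chi(\Theta_{i,2})=\zeta(a^{-1}-1)$, and $\chi(\Theta_{i,s+1})=a^{-1}\zeta\,\chi(\Theta_{i,s-1})$ for $s\ge2$. Thus $\chi(\Theta_i(u))=\gamma_i(u)$. Since $\iota=(\chi\otimes1)\rho$, the corollary follows by applying $\chi\otimes1$ to (1.2) and (1.3). ∎

## 6. A closed formula in split types

Let $\tau=\mathrm{id}$. Choose $\ell'$ with $\ell'(\delta)=0$ and with the numbers $\ell'(\alpha_i)$, $i\in I_0$, positive and linearly independent over $\mathbb Q$. The positive real roots then have distinct nonzero slopes $\ell'(\beta)/\operatorname{ht}\beta$.

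Let a superscript $t$ refer to the functional $\ell'-t\operatorname{ht}$. If $t$ is the slope of a real root $\beta$, then $\mathbf f_0^t$ has character $(1-e^\beta)^{-1}$ by (5.1). Put $q_\beta=q^{(\beta,\beta)/2}$ and $c_\beta=(q_\beta-q_\beta^{-1})^{-1}$. Choose $\theta_\beta\in\mathbf f_0^t$ of weight $\beta$ with $\varphi(\theta_\beta,\theta_\beta)=c_\beta$. Define $k_\beta(s)\in A[[s]]$ by $k_\beta(0)=1$ and
$$k_\beta(q_\beta^{-2}s)=\Big(1+q_\beta^{-1}c_\beta^{-2}\big([\theta_\beta]s+[h_\beta]s^2\big)\Big)k_\beta(s).\tag{6.1}$$

**Proposition 6.1.** *With the factors ordered by increasing slope,*
$$\mathcal X_<=\prod_{\ell(\beta)<0}k_\beta(1\otimes\theta_\beta^+),\qquad\mathcal X_>=\prod_{\ell(\beta)>0}k_\beta(1\otimes\theta_\beta^+).$$

*Proof.* A factorization of $\mathcal X$ into three series with constant term $1$, whose other terms have negative, zero and positive degree, is unique by induction on height. Since $\ell$ and $\ell'$ have the same sign on every root, (5.1) shows that they give the same three factors.

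Work modulo weights of height greater than a fixed bound, so that only finitely many slopes occur. For consecutive slopes $t<t'$ we have $\mathbf f_<^{t'}=\mathbf f_\le^t$, and hence $\mathcal X_<^{t'}=\mathcal X_<^t\mathcal X_0^t$. So $\mathcal X_<$ and $\mathcal X_>$ are the ordered products of the $\mathcal X_0^t$ over $t<0$ and $t>0$.

Let $t$ be the slope of $\beta$. Only the truncated coproduct $\theta_\beta\mapsto\theta_\beta\otimes1+h_\beta\otimes\theta_\beta$ contributes to the pairing and to (2.2) on $\mathbf f_0^t$. Put $p=q_\beta^{-2}$ and $(n)_p=(1-p^n)/(1-p)$. Then $\varphi(\theta_\beta^n,\theta_\beta^n)=c_\beta^n\,(n)_{p^{-1}}!$, so $\Omega_0^t$ is a $q$-exponential. Inverting it gives $\mathcal X_0^t=k(1\otimes\theta_\beta^+)$, where
$$k(s)=\sum_{n\ge0}\frac{(-s/c_\beta)^n}{(n)_p!}\,[\theta_\beta^n].$$
By (2.2), $[\theta_\beta^{n+1}]=[\theta_\beta][\theta_\beta^n]-c_\beta(n)_p[h_\beta][\theta_\beta^{n-1}]$. This recursion says precisely that $k$ satisfies (6.1). ∎

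Together with (1.1), this expresses $\mathcal X$, and hence $J$, in root vectors. It applies in particular to the $q$-Onsager algebra.

## 7. Proof of Theorem 3

*Type 1* means that $K'_\nu=K_\nu^{-1}$ and $C=1$ on $V$, and that the $K_i$ are diagonalizable with eigenvalues in $q^{\mathbb Z}$. Let $\mathcal C$ act on $M$ by $\zeta$.

Let $v\in U_\gamma$ act on $V$ by $z^dv$, where $d$ is the coefficient of $\alpha_0$ in $\gamma$. For each $d$, only finitely many $U_\gamma$ act nontrivially. So each $\mathcal X_*(z)$ is a power series in $z$, and $J(z)$ is a power series in $z^{-1}$. Grade $\operatorname{End}(M\otimes V)$ by $\ell$ of the weight shift in $V$.

We recall a standard argument. By (5.3), $\operatorname{ad}p^{*+}_{i,\tilde d_i}$ multiplies $F_i(u)$ by $-u^{\tilde d_i}$. Since $\operatorname{End}V$ is finite-dimensional, $f(u)F_i(u)=0$ on $V$ for some nonzero polynomial $f$. Commuting with $E_i$ gives
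$$f(u)K_i^{-1}\psi_i^-(u)=f(u)K_i\psi_i^+(u^{-1}).$$
Hence $\psi_i^+(u)$ is rational on $V$, with value $K_i^{-2}$ at $u=\infty$.

### Part (a)

The element $D_{i,m}=\rho(P_{i,m})_{\langle0\rangle}$ acts by
$$D_{i,m}(z)=P_{i,m}\otimes1+z^{-m}(1\otimes p^-_{i,m})+\zeta^mz^m(1\otimes p^+_{\tau i,m}).$$
Suppose a rational operator $Y(z)$, homogeneous of nonzero degree, commutes with all $D_{i,m}(z)$. Its leading coefficient at $z=\infty$ commutes with all $p^+_{i,m}$. It therefore commutes with $\psi_i^+(u)$ and with $K_i^2$. Since its degree is nonzero, it vanishes, and so $Y=0$.

Now let $T_{i,m}(z)$ be Laurent polynomials of the form $D_{i,m}(z)+(\text{positive degrees})$. Consider the linear system
$$T_{i,m}Z=ZD_{i,m}\quad\text{for all }i,m,\qquad Z=1+(\text{positive degrees}).$$
The lowest-degree part of a solution of the associated homogeneous system commutes with all $D_{i,m}$. So the homogeneous system has only the zero solution over $\mathbb C(z)$. By linear algebra, a solution over any extension field is unique and has entries in $\mathbb C(z)$. The same holds with "negative" in place of "positive".

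Take $T_{i,m}=\rho(P_{i,m})$. By Theorem 4.2(b), $J$ is a solution. Applying $\mathsf w^{-1}$ to (4.2) shows that $\mathcal X_>\rho(P_{i,m})\mathcal X_>^{-1}$ has degree zero, so it equals $D_{i,m}$. Thus $\mathcal X_>^{-1}$ is also a solution. Hence $J(z)$ and $\mathcal X_>(z)^{-1}$ are expansions of the same rational function.

Finally, $\mathsf w$ fixes $D_{i,m}$ when $C=C'=1$. So $\mathcal X_<=\mathsf w^{-1}(J)$ solves the negative-degree system with $T_{i,m}=\mathsf w^{-1}\rho(P_{i,m})$, and is rational too. ∎

### Part (b)

By (a) it suffices to treat $\mathcal X_0(z)$. The main point is that the factor $\frac12$ in (1.1) creates no branch points.

*Step 1: $\Theta_i(u)$ is rational on $M$.* Relation (5.5) is a linear recursion for $B_{i,s}$ in the finite-dimensional space $\operatorname{End}M$. So $\sum_{s\ge0}B_{i,s}u^s$ is rational. Then (5.6) shows that $(\zeta u^2-a)\Theta_i(u)$ is rational.

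*Step 2: admissible sequences.* Let $\mathcal R\subset\operatorname{End}(M\otimes V)$ be the commutative algebra generated by the $P_{i,m}\otimes1$ and $1\otimes p^+_{i,m}$. Call a sequence $(Z_m)_{m\ge1}$ *admissible* if $Z_m=\operatorname{tr}T^m-\operatorname{tr}T'^m$ for some square matrices $T,T'$ over $\mathcal R$. In that case
$$\exp\sum_mZ_m\frac{u^m}m=\frac{\det(1-uT')}{\det(1-uT)}$$
is rational. Conversely, companion matrices show that rationality of this series implies admissibility.

Admissible sequences are closed under sums, differences and products. If $Z_m$ is admissible, so are $q^{nm}Z_m$, $Z_{2m}$ and $\frac12(Z_m^2+Z_{2m})$. For the last of these, use the pair of matrices $S^2T\oplus\Lambda^2T'$ and $T\otimes T'$.

Put $X_{i,m}=m(1\otimes p^+_{i,m})$, and define $Y_{i,m}$ by $\Theta_i(u)\otimes1=\exp\sum_m Y_{i,m}u^m/m$. Both sequences are admissible.

*Step 3: integrality.* By (5.3) and the untwisted Drinfeld relations, $\varphi(p_{i,m},p_{j,m})=b_{ij}(q^m)/m$. Let $g(t)$ be the inverse of the matrix $b(t)=(b_{ij}(t))_{i,j\in I_0}$. It is regular at each $q^m$, because the form is nondegenerate.

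For $i\ne j$ we have $|(\alpha_i,\alpha_j)|<d_i+d_j$. So $t^{d_i+d_j}b_{ij}(t)\in-\delta_{ij}+t\mathbb Z[t]$, and $g$ has entries in $\mathbb Z[[t]]$.

Put $e_j(t)=\sum_ib_{\tau i,i}(t)g_{ij}(t^2)$. From (1.1) and (5.2),
$$-\log\mathcal X_0(z)=\sum_m\frac{z^m}m\sum_{i,j}g_{ij}(q^m)Y_{i,m}X_{j,m}+\sum_m\frac{(\zeta z^2)^m}m\,W_m,$$
where
$$W_m=\tfrac12\sum_{i,j}g_{\tau i,j}(q^m)X_{i,m}X_{j,m}+\tfrac12\sum_je_j(q^m)X_{j,2m}.$$
The matrices $(b_{\tau i,j})$ and $(g_{\tau i,j})$ are symmetric. Using $g=gbg$, we find in $\mathbb Z((t))$ that
$$g_{\tau j,j}=\sum_{i,k}g_{kj}\,b_{\tau k,i}\,g_{ij}\equiv\sum_ib_{\tau i,i}\,g_{ij}^2\equiv e_j\pmod2.$$
Hence every coefficient function in
$$\begin{aligned}W_m={}&\sum_{i<j}g_{\tau i,j}(q^m)X_{i,m}X_{j,m}+\sum_jg_{\tau j,j}(q^m)\,\frac{X_{j,m}^2+X_{j,2m}}2\\&+\sum_j\Big(\frac{e_j-g_{\tau j,j}}2\Big)(q^m)\,X_{j,2m}\end{aligned}$$
has an integral Laurent expansion at $t=0$. The same holds at $t=\infty$, since $g(t^{-1})=-g(t)$ and $e_j(t^{-1})=e_j(t)$.

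*Step 4: continuation.* We have shown that $\mathcal X_0(z)$ is a finite product of commuting series
$$\exp\sum_m\phi(q^m)Z_m\frac{w^m}m,\qquad w\in\{z,\zeta z^2\}.$$
In each of them $Z$ is admissible, and $\phi$ is a rational function, regular at all $q^m$, with integral expansions at $0$ and $\infty$.

Suppose $|q|<1$. For any $n$, write $\phi=\phi_n+O(t^n)$ with $\phi_n\in\mathbb Z[t^{\pm1}]$. The sequence $\phi_n(q^m)Z_m$ is admissible, so it contributes a rational factor. We have $\|Z_m\|=O(r^m)$ for some $r>0$ independent of $n$. So the remaining factor is holomorphic for $|w|<r^{-1}|q|^{-n}$. Letting $n\to\infty$ gives the meromorphic continuation to $\mathbb C$. For $|q|>1$, use the expansion of $\phi$ at $\infty$ instead. ∎
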